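\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Families without $k$ pairwise disjoint members:\\ the case $k=4$ and the residue class $-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\ge4$ and all sufficiently large $n\equiv-3\pmod k$ we determine the largest families of subsets of an $n$-element set without $k$ pairwise disjoint members. For large $n$ this completes the solution of the Erd\H os--Kleitman problem for $k=4$, its first open case.
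\end{abstract}

\section{Introduction}

Put $[n]=\{1,\dots,n\}$. A family $\F\subset2^{[n]}$ is \emph{$k$-dependent} if no $k$ of its members are pairwise disjoint. The Erd\H os--Kleitman problem asks for the largest size $e(n,k)$ of such a family. Write $n=k(m+1)-\ell$ with $1\le\ell\le k$, and define
\[
\PP(n,k)=\bigl\{A\subset[n]:\ |A|+|A\cap[\ell-1]|\ge m+1\bigr\}.
\]
This family is $k$-dependent because $n+\ell-1<k(m+1)$.

Kleitman \cite{Kl} found $e(n,k)$ for $\ell=1$ and $\ell=k$, and Quinn \cite{Q} settled the remaining class for $k=3$. Frankl and Kupavskii \cite{FK1,FK2} showed that $\PP(n,k)$ is optimal for $\ell=2$ and every $k\ge3$. In \cite{FK1} they conjectured that it is optimal whenever $\ell\le\lceil k/2\rceil$, and proved this for $k\ge(m+3)\ell+3$.

Much has been done recently. Kupavskii and Sokolov \cite{KS} solved the problem for $n\le3k$. Chi and Wang \cite{CW} conjectured a formula for all $n$ and $k$, and Chi, Kupavskii, Sokolov and Wang \cite{CKSW} proved it when $k$ is large in terms of $m$. These results do not address a fixed $k$ and large $n$. In that setting only the classes $n\equiv0,-1,-2\pmod k$ had been settled, and the first open case was $e(4m+1,4)$.

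We settle the next class for every $k$. Write $\binom n{\le j}=\sum_{i\le j}\binom ni$.

\begin{theorem}\label{th:main}
For every $k\ge4$ there is $m_0$ such that for $m\ge m_0$ and $n=k(m+1)-3$,
\begin{equation}\label{eq:main}
e(n,k)=|\PP(n,k)|=2^n-\binom{n-2}{\le m}-2\binom{n-2}{\le m-2}-\binom{n-2}{\le m-4}.
\end{equation}
Up to a permutation of $[n]$, the only extremal family is $\PP(n,k)$.
\end{theorem}

Together with \cite{Kl,FK2}, this determines $e(n,4)$ for all large $n$. For $k\ge5$ it proves the case $\ell=3$ of the Frankl--Kupavskii conjecture for large $n$. The case $k=4$ lies outside the range of that conjecture.

Theorem \ref{th:main} follows from two inequalities. To state them, fix $k\ge4$, let $n=k(m+1)-3$, and let $m\to\infty$. Put
\[
p=\frac1k,\qquad q=k-1,\qquad\kappa=1-\frac1q,\qquad\theta=\kappa p\le\frac16 .
\]
The letter $A$ denotes a uniformly random $m$-subset of $[n]$, and $(A_1,\dots,A_k)$ a uniformly random sequence of pairwise disjoint $m$-subsets. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. A function on sets of a given size is \emph{shifted} if it does not decrease when an element is replaced by a smaller one.

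\begin{definition}
A sequence of shifted functions $h=h_m:\binom{[n]}m\to\{\dots,0,1,2,3\}$ is \emph{admissible} if $\E q^{-h(A)}=O(1)$ and
\[
\P\bigl(h(A_1)+\dots+h(A_k)\le2\bigr)=1-o(1).
\]
\end{definition}

The first condition makes every fixed power of $h$ uniformly integrable, and we use this without comment. In the application, $m+1-h(A)$ is the size at which a random chain through $A$ typically enters $\F$. For $\PP(n,k)$ this gives $h(A)=|A\cap[2]|$.

Put $\chi(j)=q^{-j}$ for $j\le2$ and $\chi(3)=0$. Define $\omega$ by $\chi(j)=1-\kappa j+\kappa\omega(j)$. Explicitly,
\[
\omega(0)=\omega(1)=0,\quad\omega(2)=\kappa,\quad\omega(3)=3-\frac1\kappa\ge2\kappa,\quad\omega(-j)=q+\dots+q^j-j
\]
for $j\ge1$. For a vector $v=(v_1,\dots,v_k)$, and for the function $h$, set
\[
\Pi(v)=2-\sum_iv_i+\sum_i\omega(v_i),\qquad\Pi(h)=\E\,\Pi\bigl(h(A_1),\dots,h(A_k)\bigr).
\]
Then
\begin{equation}\label{eq:chi}
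\E\chi(h)=1-2\theta+\theta\,\Pi(h).
\end{equation}
Averaging in the manner of Kleitman gives only $\Pi(h)\ge-o(1)$, while $\Pi(h)\to\theta$ for $h(A)=|A\cap[2]|$. Our task is to close this gap. The first inequality says that if $\Pi(h)$ is small, then $h$ is nearly linear.

\begin{theorem}\label{th:var}
Let $h$ be admissible and $g=\min(h,2)$. Let $w$ be the minimum of $\E(g(A)-L(A))^2$ over all functions $L(A)=\mu+\sum_{x\in A}a_x$. Then
\begin{equation}\label{eq:var}
\Bigl\lfloor\frac k2\Bigr\rfloor\Bigl(1+\frac1q\Bigr)^2w\le\Pi(h)+k(\E h_-)^2+o(1).
\end{equation}
\end{theorem}

The second inequality is best possible.

\begin{theorem}\label{th:sharp}
Every admissible $h$ satisfies
\begin{equation}\label{eq:sharp}
\Pi(h)\ge\theta-o(1).
\end{equation}
If $\Pi(h)\le\theta+o(1)$, then $h(A)=|A\cap[2]|$ with probability $1-o(1)$.
\end{theorem}

The plan of showing that a nearly linear function with integer values depends on few elements goes back to Friedgut, Kalai and Naor \cite{FKN}. We need good constants, and obtain them from characteristic functions. The use of shifting and the separate treatment of the first elements follow Frankl \cite{F} and \cite{FK1}.

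In Section \ref{sec:app} we deduce Theorem \ref{th:main}. We also show that the partition-free problems of Frankl and Kupavskii \cite{FK3} have the same answers as the corresponding problems on disjoint sets, for all $n$ and $k$.

\numberwithin{equation}{section}
\section{The proof of \eqref{eq:var}}

We use two standard facts about disjoint random subsets $B,B'$ of an $N$-element ordered set, where $|B|=b$ and $|B'|=b'$.

\smallskip
(a) If $f,f'$ are shifted, then $\Cov(f(B),f'(B'))\le0$. This is the negative association of a random permutation \cite{JP}.

\smallskip
(b) Decompose a function $f$ on $b$-sets into its components of degrees $d=0,1,\dots$ in the Johnson scheme, and let $W_d$ be their squared $L^2$-norms. With $(x)_d=x(x-1)\cdots(x-d+1)$,
\[
\E\bigl(\E[f(B)\mid B']\bigr)^2=\sum_d\frac{(b)_d(b')_d}{(N-b)_d(N-b')_d}W_d .
\]
If $b=b'$, then also $\E f(B)f(B')=\sum_d(-1)^d\frac{(b)_d}{(N-b)_d}W_d$. See, for example, \cite{GM}.
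\smallskip

Define $\tilde\omega(j)=\omega(j)$ for $j\le1$ and $\tilde\omega(2)=2-1/\kappa$. We have $\tilde\omega(2)\le\kappa$ and $\tilde\omega(2)-2=\omega(3)-3$. Hence $\tilde\omega(g)-g\le\omega(h)-h$, and
\begin{equation}\label{eq:trunc}
2-k\E g+k\E\tilde\omega(g)\le\Pi(h).
\end{equation}
Note also that $\tilde\omega(2)=1/2$ for $k=4$, that $\tilde\omega(2)\ge2/3$ for $k\ge5$, and that $\tilde\omega(-j)\ge2j^2\ge j(j+1)$ for $j\ge0$.

\begin{lemma}\label{lem:pair}
Let $(x,y)$ be an exchangeable pair of random integers, both at most $2$, with $\E\tilde\omega(x)<\infty$. Suppose that $\Cov(\one_{x\ge i},\one_{y\ge j})\le0$ for all $i,j$. Let $M$ be the largest value that $x+y$ takes with positive probability. Then
\begin{equation}\label{eq:pair}
\Var(x+y)\le\E\bigl[M-x-y+\tilde\omega(x)+\tilde\omega(y)+2x_-y_-\bigr]+\varepsilon(M).
\end{equation}
Here $\varepsilon(4)=1$ if $k=4$, $\varepsilon(M)=-1$ if $M\le-2$, and $\varepsilon(M)=0$ otherwise.
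\end{lemma}

\begin{proof}
Put $D=M-x-y\ge0$, so that
\[
\Var(x+y)=\E D+\E D(D-1)-(\E D)^2 .
\]
Put also $t=\P(x=2)$, $x'=(1-x)_+$ and $y'=(1-y)_+$. Then
\[
x=1-x'+\one_{x=2},\qquad x'(x'-1)=x_-(x_-+1),\qquad 2\E\tilde\omega(x)\ge2\E x'(x'-1)+t .
\]
Each of $\Cov(x,y)$ and $\Cov(x',y')$ is a sum of covariances as in the hypothesis. So it is at most any single term of that sum.

\emph{Case $M\le1$.} Here $D\le1+x_-+y_-$, and so
\[
D(D-1)\le x_-(x_-+1)+y_-(y_-+1)+2x_-y_- .
\]
If $M\le-2$, then $0\le D\le x_-+y_--2$, and this inequality between integers is strict. This proves \eqref{eq:pair}.

\emph{Case $M=2$.} Here $t\le1/2$. Also $D\le x'+y'$, so that
\[
D(D-1)\le x'(x'-1)+y'(y'-1)+2x'y' .
\]
It suffices to show that $Z=2\E x'y'-(\E D)^2$ is at most $t$. Write $\P(x\le0)=t+c$ and $u=\E x_-$. Then $\E x'=t+c+u$ and $\E D=2(c+u)$. If $t\le1/4$, then
\[
Z\le2(t+c+u)^2-4(c+u)^2\le4t^2\le t .
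\]
Suppose that $t\ge1/4$. Since $y=2$ forces $x\le0$, we have $\P(x\le0,y\le0)\le c$. Therefore $\Cov(x',y')\le c-(t+c)^2$, and
\[
Z\le2c-4c^2+4(t-c)u-2u^2\le2c-4c^2+2(t-c)_+^2 .
\]
For $c\ge t$ the last expression is at most $1/4\le t$. For $c<t$ it equals
\[
2t^2+(2-4t)c-2c^2\le4t^2-2t+\tfrac12 ,
\]
which is at most $t$ for $1/4\le t\le1/2$.

\emph{Case $M=3$.} The events $x=2$ and $y=2$ are disjoint. So $t\le1/2$ and $\Cov(x,y)\le-t^2$. Since $\E D=1+2\E x'-2t$,
\[
\Var(x+y)\le2\E(x-1)^2-2t^2=\E D+2\E x'(x'-1)+4t-1-2t^2 .
\]
Finally, $4t-1-2t^2\le t$ for $t\le1/2$.

\emph{Case $M=4$.} Use $\Var(x+y)\le2\E(x-6/5)^2$. The bounds on $\tilde\omega$ give $(j-6/5)^2\le2-j+\tilde\omega(j)+\varepsilon(4)/2$ for every integer $j\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:var}]
Let $r=\lfloor k/2\rfloor$. For $1\le i\le r$ put
\[
U_i=A_{2i-1}\cup A_{2i},\qquad Y_i=g(A_{2i-1})+g(A_{2i}).
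\]
Condition on $U_1,\dots,U_r$, and also on $A_k$ if $k$ is odd. The $r$ pairs $(g(A_{2i-1}),g(A_{2i}))$ are then independent. By (a), applied inside $U_i$, each pair satisfies the hypotheses of Lemma \ref{lem:pair}.

The conditional laws of these pairs are random probability measures on $\mathbb Z^2$, and they form a tight sequence. Given any subsequence, pass to a further one along which they converge jointly in distribution, together with $g(A_k)$ if $k$ is odd. The limiting laws satisfy the hypotheses of the lemma, and in the limit the $k$ values have sum at most $2$ almost surely. By conditional independence, the maxima $M_i$ of the limiting laws satisfy $\sum M_i\le2$ for even $k$. For odd $k$ the same holds after adding the unpaired value to the left side. If $k=4$ and one $M_i$ equals $4$, then the other is at most $-2$. Hence $\sum\varepsilon(M_i)\le0$ in all cases.

Now add the $r$ inequalities \eqref{eq:pair} and take expectations. The polynomial terms converge by uniform integrability, and Fatou's lemma applies to $\tilde\omega\ge0$. By (a), $\E g(A_1)_-g(A_2)_-\le(\E h_-)^2$. With \eqref{eq:trunc} we obtain
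\begin{equation}\label{eq:cond}
r\,\E\Var(Y_1\mid U_1)\le\Pi(h)+k(\E h_-)^2+o(1).
\end{equation}

Next apply (b) to $g$, once with $B'=A_2$ and once with $B'=[n]\setminus U_1$. This gives
\[
\E\Var(Y_1\mid U_1)=\sum_d\Bigl(2+2(-1)^d\frac{(m)_d}{(n-m)_d}-4\frac{(m)_d(n-2m)_d}{(n-m)_d(2m)_d}\Bigr)W_d .
\]
The coefficients vanish for $d=0,1$. With $z=1/q\le1/3$, the coefficient of $W_2$ tends to $(1+z)^2$. Both fractions decrease with $d$. So, up to a uniform $o(1)$, every coefficient with $d\ge3$ is at least
\[
2-2z^3-\tfrac12(1-z)^3=(1+z)^2+\tfrac12(1-3z)(1+z)^2\ge(1+z)^2 .
\]
As $w=\sum_{d\ge2}W_d$, we get
\begin{equation}\label{eq:spec}
\E\Var(Y_1\mid U_1)\ge(1+1/q)^2w-o(1).
\end{equation}
Together with \eqref{eq:cond}, this proves \eqref{eq:var}.
\end{proof}

\section{The proof of \eqref{eq:sharp}}

It is enough to prove the second assertion of Theorem \ref{th:sharp}. Indeed, if $h(A)=|A\cap[2]|$ with probability $1-o(1)$, then $\E h\to2p$ and $k\E\omega(h)\ge k\kappa p^2-o(1)=\theta-o(1)$. So assume that $\Pi(h)\le\theta+o(1)$. We pass to subsequences freely.

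Let $L(A)=\mu+\sum_{x\in A}a_x$ be the best approximation to $g$, normalized by $\sum a_x=0$. Then $\mu=\E g$ and
\begin{equation}\label{eq:coef}
\begin{gathered}
\frac n{n-1}a_x=\E[g\mid x\in A]-\E[g\mid x\notin A],\\
\Var g-w=\Var L=(1+o(1))\,p(1-p)\sum_xa_x^2 .
\end{gathered}
\end{equation}
Since $g$ is shifted, $a_1\ge\dots\ge a_n$. We first bound the two extreme coefficients.

Fix $x\in\{1,n\}$. Choose random pairwise disjoint $m$-subsets $B_1,\dots,B_k$ of $[n]\setminus\{x\}$, which is possible as $n-1\ge km$. Obtain $B_i'$ from $B_i$ by replacing a random element with $x$. Put
\[
v_i=h(B_i),\qquad u_i=h(B_i'),\qquad\Delta_i=|u_i-v_i|,\qquad\Delta=p\sum_i\Delta_i .
\]
Then $u_i=v_i+\Delta_i$ if $x=1$, and $u_i=v_i-\Delta_i$ if $x=n$. By \eqref{eq:coef}, $|a_x|\le\E\Delta$.

Let $v^{(i)}$ be the vector $v$ with $v_i$ replaced by $u_i$. It has the law of $(h(A_1),\dots,h(A_k))$ conditioned on $x\in A_i$. So with probability $1-o(1)$ each $v^{(i)}$ has sum at most $2$. Call such outcomes \emph{regular}. Put
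\[
\overline\Pi=p\sum_i\Pi(v^{(i)})=2-\sum_iv_i-p\sum_i(u_i-v_i)+(1-p)\sum_i\omega(v_i)+p\sum_i\omega(u_i).
\]
The function $\Pi$ is bounded below, and $x\in\bigcup A_i$ with probability $1-o(1)$. Hence
\begin{equation}\label{eq:budget}
\E[\overline\Pi;\text{ regular}]\le\theta+o(1).
\end{equation}
The other outcomes contribute $o(1)$ to $\E\Delta$.

\begin{lemma}\label{lem:last}
We have $a_n\ge-1/3-o(1)$.
\end{lemma}

\begin{proof}
Take $x=n$ and a regular outcome, and let $d=\min\Delta_i$. Then $\sum v_i\le2+d$. Since $\omega(j)\ge2j_-$,
\[
\overline\Pi\ge\Delta-d+2\Bigl(p\sum_iu_i\Bigr)_-\ge\Delta-d+2\bigl(\Delta-(2+d)p\bigr)_+ .
\]
If $d=0$, this is at least $\Delta$. If $d\ge1$, then $(2+d)p\le3d/4\le3\Delta/4$, so it is at least $\Delta/2$. By \eqref{eq:budget}, $\E\Delta\le2\theta+o(1)$.
\end{proof}

For the first element there is a dichotomy. Put $\alpha_4=7/12$, $\alpha_5=21/40$, and $\alpha_k=1/2$ for $k\ge6$.

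\begin{lemma}\label{lem:first}
Along a subsequence, one of the following holds.
\begin{itemize}
\item[\rm(i)] $a_1\le\alpha_k+o(1)$.
\item[\rm(ii)] $a_1\le1+o(1)$, and with probability $1-o(1)$ the numbers $h(A_1),\dots,h(A_k)$ are non-negative and have sum $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x=1$. Let $R$ be the number of $i$ with $u_i\le0$, and put
\[
S=\overline\Pi-\theta,\qquad b=\Delta-1+pR .
\]
Two types of regular outcome are special. In both, $\Delta=0$, and the entries of $v$ may come in any order:
\[
\begin{array}{lllll}
\text{type I:}&v=(1,1,0,\dots,0),&S=-\theta,&R=k-2,&b=-2p;\\
\text{type II:}&v=(2,0,0,\dots,0),&S=q\theta,&R=k-1,&b=-p.
\end{array}
\]
We claim that every other regular outcome satisfies
\begin{equation}\label{eq:point}
S\ge pR+q\theta\,b_+ .
\end{equation}

Suppose first that $N=\sum(v_i)_-\ge1$, and let $T=p\sum(u_i-1)_+$. Then $b_+\le T+pN$ and $\overline\Pi\ge(1-p)(q-1)N+\kappa T$. As $q\theta=\kappa(1-p)$,
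\[
\overline\Pi-q\theta\,b_+\ge(1-p)(q-1-\theta)\ge\tfrac{11}8>\theta+pR .
\]
Now let all $v_i$ be non-negative, and recall that $\sum v_i+\max\Delta_i\le2$. If $\max\Delta_i=2$, then $v=0$, $b\le1$, and
\[
\overline\Pi=p\sum_i\bigl(2-\Delta_i+\omega(\Delta_i)\bigr)\ge\kappa+pR=\theta+q\theta+pR .
\]
If $\max\Delta_i\le1$, then $\Delta\le1-pR$, so $b\le0$. For $v=0$ we get $\overline\Pi=2-\Delta\ge1+pR$. If $\sum v_i=1$, say $v_j=1$, then
\[
S=pR+(p-\theta)(1-\Delta_j).
\]
If $\sum v_i=2$, the outcome is special. This proves \eqref{eq:point}. The same cases show that, for regular outcomes not of type I, $S$ is at least a positive constant unless
\begin{equation}\label{eq:tight}
v\text{ is a permutation of }(1,0,\dots,0)\text{ and all }\Delta_i=1,
\end{equation}
in which case $S=0$.

Along a subsequence, let $\beta$ and $\beta'$ be the limiting probabilities of the two types. Let $\rho=\lim\E R$ and $\alpha=\lim\E\Delta$, and let $\xi=\lim\E b_+$. From \eqref{eq:budget} and \eqref{eq:point},
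\[
p\bigl(\rho-(k-2)\beta-q\beta'\bigr)+q\theta(\xi+\beta')\le\theta\beta .
\]
The first term is non-negative. Also $p(k-2)+\theta=\kappa$ and $pq-q\theta=p$. So with $z=\kappa\beta+p\beta'$ we have
\begin{equation}\label{eq:lin}
\xi+\beta'\le\beta/q,\qquad p\rho+q\theta\xi\le z .
\end{equation}
The events $u_i\le0$ are determined by the disjoint sets $B_i'\setminus\{1\}$, and by (a) they are pairwise negatively correlated. Hence $\E R(R-1)\le(1-p)(\E R)^2$. Keep only the two special types on the left and divide by $(k-1)(k-3)$. This gives
\begin{equation}\label{eq:quad}
z\le\frac{p\rho^2}{k-3}.
\end{equation}
Finally, the definition of $b$ gives
\begin{equation}\label{eq:alpha}
\alpha\le1-p\rho-2p\beta-p\beta'+\xi .
\end{equation}

If $\beta=0$, then $\xi=0$ and $\alpha\le1$. Moreover \eqref{eq:budget} shows that \eqref{eq:tight} holds with probability $1-o(1)$. This gives (ii).

Let $\beta>0$. Then $\rho>0$, and \eqref{eq:lin} and \eqref{eq:quad} force $\rho\ge k-3$. Consequently
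\[
\alpha\le3p-(2p-1/q)\beta .
\]
For $k\ge6$ this is at most $1/2$. For $k=5$, \eqref{eq:lin} gives $2/5\le z\le4\beta/5$. So $\beta\ge1/2$ and $\alpha\le21/40$.

For $k=4$, \eqref{eq:lin}--\eqref{eq:alpha} give
\[
\frac\rho4+\frac\xi2\le z\le\frac{\rho^2}4,\qquad z\ge2\xi,\qquad\alpha\le1-\frac\rho4-\frac{3z}4+\xi .
\]
Since $3z/4=z/3+5z/12\ge\rho/12+\xi$, we have $\alpha\le1-\rho/3$. This is at most $7/12$ if $\rho\ge5/4$. If $1\le\rho\le5/4$, then $\xi\le\rho(\rho-1)/2\le\frac58(\rho-1)$, and so
\[
\alpha\le1-\tfrac7{16}\rho+\tfrac58\xi\le\tfrac9{16}<\tfrac7{12}.\qedhere
\]
\end{proof}

The next lemma uses the fact that $g$ has integer values.

\begin{lemma}\label{lem:char}
If $w\le1/4$, then
\begin{equation}\label{eq:char}
\cos(2\pi\sqrt w)\le\prod_x\bigl(1-4p(1-p)\sin^2\pi a_x\bigr)^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $t\mapsto\cos\bigl(2\pi\sqrt{\min(t,1/4)}\bigr)$ is convex on $[0,\infty)$ and is at most $\cos(2\pi\sqrt t)$. By Jensen's inequality,
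\[
\cos(2\pi\sqrt w)\le\E\cos2\pi(L-g)=\E\cos2\pi L\le|\E e^{2\pi iL}| .
\]
Following H\'ajek \cite{H}, let $B$ contain each element independently with probability $m/n$. Couple $A$ and $B$ as initial segments of one random ordering of $[n]$. Since $\sum a_x=0$ and $\sum a_x^2=O(1)$,
\[
\E\Bigl(\sum_{x\in A}a_x-\sum_{x\in B}a_x\Bigr)^2\le\frac{\E\bigl||B|-m\bigr|}n\sum_xa_x^2=o(1).
\]
For $B$ in place of $A$, the modulus of the characteristic function is the product in \eqref{eq:char} with $m/n$ in place of $p$. Replacing $m/n$ by $p$ changes it by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
By admissibility $k\E h\le2+o(1)$, and so $k\E\omega(h)\le\theta+o(1)$. Since $\omega(j)\ge(q-1)j_-$, this gives $\E h_-\le p^2/q+o(1)$. Now \eqref{eq:var} and \eqref{eq:trunc} yield
\begin{equation}\label{eq:wmu}
w\le\frac{\theta+p^3/q^2}{\lfloor k/2\rfloor(1+1/q)^2}+o(1),\qquad(2-\theta)p-o(1)\le\mu\le2p+o(1).
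\end{equation}
Also $\Var g\ge\mu(1-\mu)$, because $g(g-1)\ge0$.

Suppose that alternative (i) of Lemma \ref{lem:first} holds. With Lemma \ref{lem:last}, we have $|a_x|\le\alpha_k+o(1)$ for all $x$. For $|a|\le\alpha_k$,
\begin{equation}\label{eq:log}
-\tfrac12\log\bigl(1-4p(1-p)\sin^2\pi a\bigr)\ge\gamma_k\,p(1-p)a^2,
\end{equation}
where $\gamma_4=9.4$, $\gamma_5=10.2$, and $\gamma_k=8$ for $k\ge6$. To check this, note that the left side is at least $2p(1-p)\sin^2\pi a$. The ratio $2\sin^2(\pi a)/a^2$ is at least $8$ for $|a|\le1/2$, and at least $10.2$ for $|a|\le0.43$. In the remaining range $0.43\le|a|\le\alpha_k$, the left side of \eqref{eq:log} exceeds $0.601$ for $k=4$ and $0.46$ for $k=5$. The right side is below $0.6$ and $0.45$ respectively.

By \eqref{eq:coef} and \eqref{eq:char}, it follows that
\begin{equation}\label{eq:contra}
\cos(2\pi\sqrt w)\le\exp\bigl(-\gamma_k(\Var g-w)\bigr)+o(1).
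\end{equation}
We show that this is impossible for large $m$.

For $k=4$, \eqref{eq:wmu} gives $w\le0.0474$ and $\Var g\ge0.248$. For $k=5$ it gives $w\le0.0482$ and $\Var g\ge0.233$. In both cases the left side of \eqref{eq:contra} exceeds $0.18$, and the exponential is less than $0.16$.

For $k\ge6$ use $\lfloor k/2\rfloor\ge q/2$ and $q\theta=1-2p$. As $p\le1/6$, we obtain
\[
w\le2.01\,p^2(1-2p)\le0.224\,p,\qquad\Var g\ge(2p-p^2)(1-p)^2\ge1.27\,p .
\]
The left side of \eqref{eq:contra} is at least $1-2\pi^2w\ge1-4.43\,p$. The exponential is at most $e^{-8.32p}\le1-4.49\,p$, by convexity on $[0,1/6]$. This is again a contradiction.

Hence alternative (ii) holds. Then $\Var\sum g(A_i)=o(1)$. The pairs in Section~2 are conditionally independent, so $\E\Var(Y_1\mid U_1)=o(1)$, and \eqref{eq:spec} gives $w=o(1)$. By \eqref{eq:char}, $\sum\sin^2\pi a_x=o(1)$.

All $a_x$ lie between $-1/3-o(1)$ and $1+o(1)$. The number $t$ of those exceeding $1/2$ is bounded, so we may assume that it is constant. Then $a_x\to1$ for $x\le t$, and $\sum_{x>t}a_x^2\to0$. Thus the integer-valued function $g(A)-|A\cap[t]|$ has variance $o(1)$. Along a subsequence it equals a fixed integer $c$ with probability $1-o(1)$. By (ii), $c\ge0$ and $kc+t=2$. Hence $c=0$ and $t=2$. Finally, (ii) shows that $h=g$ with probability $1-o(1)$.
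\end{proof}

\numberwithin{definition}{section}
\section{Applications}\label{sec:app}

A family is \emph{shifted} if its indicator is shifted on every layer. Membership in a shifted family is insensitive to a random exchange of elements.

\begin{lemma}\label{lem:noise}
Let $j=m+O(1)$, and let $f$ be the indicator of a shifted family of $j$-subsets of $[n]$. Choose a $j$-set $B$ and elements $x\in B$, $y\notin B$ uniformly at random, and put $B'=(B\setminus\{x\})\cup\{y\}$. Then $\P(f(B)\ne f(B'))=O(n^{-1/4})$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum of the elements of $B$. Then $\Var\sigma=O(n^3)$ and $\E[y-x\mid B]=-\frac n{j(n-j)}(\sigma-\E\sigma)$. By shiftedness and symmetry,
\[
\E|f(B)-f(B')|\,|y-x|=\E\bigl(f(B)-f(B')\bigr)(y-x)=2\E f(B)(y-x)=O(\sqrt n).
\]
It remains to note that $\P(|y-x|\le n^{3/4})=O(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
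Write $\PP=\PP(n,k)$. The second equality in \eqref{eq:main} follows by classifying the missing sets according to their intersection with $[2]$.

Let $\F$ be a $k$-dependent family of size $e(n,k)$. Assume first that $\emptyset\notin\F$ and that $\F$ is shifted. By maximality, $\F$ is closed under taking supersets.

\smallskip
\emph{Step 1: the function $h$.} For an $m$-set $A$ and a fixed integer $j$, let $A^j$ be a uniformly random subset or superset of $A$ of size $m+1-j$. Put $\varphi_j(A)=\P(A^j\in\F\mid A)$. This is non-increasing in $j$. It is also shifted, as one sees by applying the relevant transposition to $A^j$.

For a fixed $K$, let $h(A)$ be the largest $j\in[-K,3]$ with $\varphi_j(A)\ge1/2$, or $-K-1$ if there is none. Then $h$ is shifted. Two conditionally independent copies of $A^j$ are joined by at most $|j-1|$ exchanges. Performed in random order, each exchange is distributed as in Lemma \ref{lem:noise}. So $\E\varphi_j(1-\varphi_j)=o(1)$, and for $-K\le j\le3$,
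\begin{equation}\label{eq:agree}
\text{the events }h(A)\ge j\text{ and }A^j\in\F\text{ differ with probability }o(1).
\end{equation}

Let $y_i$ be the proportion of $i$-sets missing from $\F$. It is non-increasing in $i$. For fixed $j$ we have $\binom n{m+1-j}/\binom n{\le m}\to\kappa q^{1-j}$. This limit equals $\chi(j-1)-\chi(j)$ for $j\le2$, and its sum over $j\ge3$ equals $\chi(2)-\chi(3)$. By \eqref{eq:agree},
\begin{align*}
\E\chi(h)&=\sum_{j=-K}^3\bigl(\chi(j-1)-\chi(j)\bigr)y_{m+1-j}+o(1)\le\frac{2^n-|\F|}{\binom n{\le m}}+o(1)\\
&\le\frac{2^n-|\PP|}{\binom n{\le m}}+o(1)=(1-p)^2(1+q^{-2})^2+o(1)=(1-\theta)^2+o(1).
\end{align*}

Next take $j_1,\dots,j_k\in[-K,3]$ with sum at least $3$. Then $\sum(m+1-j_i)\le n$. So we can shrink some of the $A_i$ at random, and then enlarge the others at random, to obtain pairwise disjoint sets of sizes $m+1-j_i$. These do not all belong to $\F$. By symmetry, $A_i$ and its modification have the joint law of $(A,A^{j_i})$. Hence \eqref{eq:agree} gives $\P(h(A_i)=j_i\text{ for all }i)=o(1)$.

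All these estimates remain true if $K\to\infty$ slowly enough. The bound on $\E\chi(h)$ then gives $\P(h=-K-1)=o(1)$. Thus $h$ is admissible, and $\Pi(h)\le\theta+o(1)$ by \eqref{eq:chi}. By Theorem \ref{th:sharp} and \eqref{eq:agree}, the families $\F$ and $\PP$ differ in a proportion $o(1)$ of the layers $m$ and $m+1$.

\smallskip
\emph{Step 2: the exact result.} Let $X=[n]\setminus[2]$, and define
\[
\mathcal B_1=\Bigl\{B\in\binom X{m-1}:B\cup\{2\}\notin\F\Bigr\},\qquad\mathcal B_2=\binom X{m+1}\setminus\F .
\]
By Step 1, their densities $\delta_1,\delta_2$ tend to $0$. For some $c=c(k)>0$,
\begin{equation}\label{eq:loss}
|\PP\setminus\F|\ge c(\delta_1+\delta_2)\binom nm .
\end{equation}
For $J\subset[2]$ let $f_J$ be the proportion of $(m-2|J|)$-sets $C\subset X$ with $C\cup J\in\F$. For smaller sets $C$ the corresponding proportion is no larger. Hence
\begin{equation}\label{eq:gain}
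|\F\setminus\PP|=O\Bigl(\max_Jf_J\Bigr)\binom nm .
\end{equation}

Let $C$ be counted by $f_J$. The set $X\setminus C$ has exactly the size needed for a partition into $2-|J|$ sets of size $m-1$ and $k-3+|J|$ sets of size $m+1$. In every such partition, one of the $q$ parts lies in $\mathcal B_1\cup\mathcal B_2$. Otherwise we could add the elements of $[2]\setminus J$ to the parts of size $m-1$ and, with $C\cup J$, obtain $k$ disjoint members of $\F$. So for some $i$, the density $\delta_i(C)$ of $\mathcal B_i$ inside $X\setminus C$ is at least $1/q$. For a uniformly random $C$ this gives
\[
f_J\le q^2\,\E\bigl[\delta_1(C)^2+\delta_2(C)^2\bigr].
\]

We now use hypercontractivity on the slice \cite{LY,FKMW}. If $d$ is fixed and $b/N$ is bounded away from $0$ and $1$, then every function $f$ of degree at most $d$ on the $b$-subsets of an $N$-set satisfies $\|f\|_4=O(\|f\|_2)$. Let $f$ be the part of $\one_{\mathcal B_i}$ of degree at most $d$. By H\"older's inequality $\|f\|_2^2\le\delta_i^{3/4}\|f\|_4$, and so $\|f\|_2^2=O(\delta_i^{3/2})$. For large $m$, the coefficients in (b) of degree greater than $d$ are at most $4^{-d}$. Therefore
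\[
\E\delta_i(C)^2\le O_d(\delta_i^{3/2})+4^{-d}\delta_i .
\]
Since $d$ is arbitrary, $f_J\le o(1)(\delta_1+\delta_2)$. By \eqref{eq:loss} and \eqref{eq:gain}, $|\F\setminus\PP|\le\frac12|\PP\setminus\F|$ for large $m$. As $|\F|\ge|\PP|$, this forces $\F=\PP$.

\smallskip
\emph{Step 3: removing the assumptions.} Similar reductions appear in \cite{CW,CKSW}. The usual shift $S_{ij}$ replaces $j$ by $i$ in a member avoiding $i$ whenever the result is not already a member. It preserves size and $k$-dependence, and repeated shifts with $i<j$ lead to a shifted family. So for extremal $\F$ with $\emptyset\notin\F$, it suffices to show that if $S_{ij}(\F)$ is a copy of $\PP$, then so is $\F$.

Give weight $2$ to the two special elements of that copy, and weight $1$ to the rest. If $i$ and $j$ have equal weight, then $\F=S_{ij}(\F)$. Otherwise the two families can differ only in the sets $B\cup\{i\}$ and $B\cup\{j\}$, where $B$ avoids $i,j$ and has weight $m-1$. For each such $B$, exactly one of the two sets lies in $\F$.

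Two disjoint sets $B,B'$ of this kind must make the same choice between $i$ and $j$. Indeed, the complement of $B\cup B'\cup\{i,j\}$ has weight $(k-2)(m+1)$ and at most one element of weight $2$, so it splits into $k-2$ members of $\F$. Any two sets $B$ are disjoint from a common third one. Hence all of them make the same choice, and $\F$ is a copy of $\PP$.

Finally, suppose that $\emptyset\in\F$. Replace it by a singleton that is not in $\F$. The result is an extremal $k$-dependent family that avoids $\emptyset$ and contains a singleton. This contradicts what we have just proved.
\end{proof}

We turn to the problems of \cite{FK3}.

\begin{definition}
A family $\F\subset2^{[n]}$ is \emph{$k$-partition-free} if no $k$ of its members are pairwise disjoint with union $[n]$. The largest size of such a family is $p(n,k)$. Families $\F_1,\dots,\F_k$ are \emph{cross-dependent} if no sets $F_i\in\F_i$, $1\le i\le k$, are pairwise disjoint. They are \emph{cross-partition-free} if no such sets are pairwise disjoint with union $[n]$.
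\end{definition}

Frankl and Kupavskii treated the two partition-free problems for $n\equiv-1\pmod k$ and left the other classes open. A compression removes the difference between partitions and disjoint sets in all cases.

\begin{theorem}\label{th:part}
Let $n\ge k\ge3$. Then $p(n,k)=e(n,k)$. Moreover, for any cross-partition-free families $\F_1,\dots,\F_k\subset2^{[n]}$ there are cross-dependent families of the same respective sizes.
\end{theorem}

\begin{proof}
Fix $x\in[n]$. In each family, replace a member $F$ by $F\cup\{x\}$ whenever the latter is not a member. Suppose that the new families contain pairwise disjoint sets $G_1,\dots,G_k$ with union $[n]$, say with $x\in G_1$. For $i\ge2$, both $G_i$ and $G_i\cup\{x\}$ belong to $\F_i$. One of $G_1$ and $G_1\setminus\{x\}$ belongs to $\F_1$. So one of
\[
(G_1,G_2,\dots,G_k)\qquad\text{and}\qquad(G_1\setminus\{x\},\,G_2\cup\{x\},\,G_3,\dots,G_k)
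\]
is a partition taken from the original families, a contradiction. For a single family the members must be distinct. This is ensured by taking $G_2$ to be the empty part, if there is one.

Repeating the operation produces families of the same sizes that are closed under taking supersets. In such families any $k$ pairwise disjoint members can be enlarged to a partition of $[n]$. Hence they are cross-dependent, or $k$-dependent in the case of one family.
\end{proof}

Thus \eqref{eq:main} also gives $p(n,k)$, and $p(n,4)$ is determined for all large $n$. The maximum of $|\F_1|+\dots+|\F_k|$ for cross-dependent families, found for all $n$ and $k$ in \cite{FK4}, is also the maximum for cross-partition-free families.

\begin{remark}
The proof of Theorem \ref{th:main} gives no explicit $m_0$, so finitely many values of $e(4m+1,4)$ remain undetermined. The Frankl--Kupavskii conjecture for $\ell\ge4$ is not settled here. For $k=5$ and large $n$, the only class left open is $n\equiv1\pmod5$.
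\end{remark}

\end{document}
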